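\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=3.5cm,right=3.5cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{lem}[te]{Lemma}
\newtheorem{prop}[te]{Proposition}
\theoremstyle{definition}
\newtheorem{os}[te]{Remark}
\newtheorem{ex}[te]{Example}
\numberwithin{equation}{section}

\newcommand{\B}{\mathfrak{B}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title[From the first jump to the Boltzmann-type equation]{From the first jump of a semi-Markov random evolution to its Boltzmann-type equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Ricciuti and Toaldo, the mean of a random evolution driven by a time-changed Markov chain solves a Boltzmann-type equation containing the non-local operator $f(\partial_t-G_v)$. We give a short proof. The average of the space-time shift over the first waiting time is a multiple of a resolvent of this operator, and inverting the resolvent turns the renewal equation into the Boltzmann-type equation. The argument also covers semigroups in place of groups, and initial data which are only bounded.
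\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The law of a particle that runs along the line and turns back at the epochs of a Poisson process solves the telegraph equation. This fact goes back to Goldstein \cite{goldstein} and Kac \cite{kac}. Griego and Hersh \cite{GH} replaced the two translations by semigroups $T_v(t)$, $v\in S$, on a Banach space $\B$, and let a Markov chain select the one in force. If $G_v$ are the generators, $\theta_v$ the jump rates and $h_v$ the jump distributions, the mean $q_v(t)$ of such a random evolution solves
\begin{align}\label{markov}
(\partial_t-G_v)\,q_v(t)=\theta_v\int_S\big(q_{v'}(t)-q_v(t)\big)\,h_v(dv').
\end{align}

With non-exponential waiting times the mean still obeys a renewal equation (Kertz \cite{kertz}, Korolyuk and Swishchuk \cite{KS}), but \eqref{markov} fails. Ricciuti and Toaldo found its substitute for chains time-changed by the inverse of a subordinator with Laplace exponent $f$. Their main result \cite[Theorem 3.10]{RT} is the equation
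\begin{align}\label{main}
f(\partial_t-G_v)\big(q_v(t)-T_v(t)q_v(0)\big)=\theta_v\int_S\big(q_{v'}(t)-q_v(t)\big)\,h_v(dv'),
\end{align}
which they apply to damped wave equations and to scattering transport.

Their proof first obtains the regularity of $q_v$ from a Dynkin-type formula involving the age of the process, and from estimates on renewal and potential densities. It then multiplies the renewal equation by $T_v(-t)$, takes vector-valued Laplace transforms, matches the result with the transform of an integrated form of \eqref{main}, differentiates, and multiplies back by $T_v(t)$. The recent treatment of random flights by Facciaroni \cite[Section 2.1]{F} also proceeds by transforms.

This paper proves \eqref{main} directly. Put $w_v(t)=T_v(t)q_v(0)$ and $\bar q_v=\int_S q_{v'}\,h_v(dv')$. Let $K_v$ be the average of the shift $\phi\mapsto T_v(s)\phi(\cdot-s)$ when $s$ has the law of the first waiting time. We show that
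\begin{align}\label{two}
q_v-w_v=K_v(\bar q_v-w_v),\qquad K_v=\theta_v\big(\theta_v+f(\partial_t-G_v)\big)^{-1}.
\end{align}
Each identity takes a few lines, and together they are \eqref{main}. No transform of $q_v$ is taken and $T_v(t)$ is never inverted. No regularity has to be established first, because a resolvent maps the whole space into the domain of its operator. The regularity asserted in \cite{RT} for smooth data is recovered as well, by adding up the jumps of a path.

The ingredients of \eqref{two} have a history. The first identity is a rearrangement of the classical renewal equation. The second is the operator form of the Laplace transform $\theta/(\theta+f(\lambda))$ of the waiting time, for which see \cite{MNV}. Resolvents and potential operators were used to solve Caputo-type equations by Hern\'andez-Hern\'andez and Kolokoltsov \cite{HK,K}. Closest in method is the work of Herman, Johnston and Toniazzi \cite[Section 3]{HJT}. For a single Feller semigroup, they subtract the initial datum and invert a subordinate space-time generator, under a compatibility condition at $t=0$. Our contribution is to observe that, once $w_v$ is subtracted, the renewal equation of a random evolution already is such a resolvent equation.

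Section \ref{sec:ass} fixes the setting and Section \ref{sec:main} contains the proof, which relies on no result of \cite{RT}. Section \ref{sec:compl} has two complements that the proof does not use.

\section{Assumptions and preliminaries}\label{sec:ass}

\subsection{Assumptions}
Let $S$ be a measurable space and $\B$ a Banach space. The following two conditions hold throughout.
\begin{itemize}
\item[A1)] For each $v\in S$, $(T_v(t))_{t\ge0}$ is a strongly continuous contraction semigroup on $\B$, with generator $G_v$.
\item[A2)] $V(t)=W(L(t))$. Here $W$ is a Markov jump process on $S$ with rates $0<\theta_v\le\theta^*<\infty$, whose embedded chain $v_1,v_2,\dots$ has kernel $h_v(dv')$. The process $L(t)=\inf\{r:\sigma(r)>t\}$ is the inverse of an independent subordinator $\sigma$ with
\[
\E e^{-\lambda\sigma(r)}=e^{-rf(\lambda)},\qquad f(\lambda)=\int_0^\infty(1-e^{-\lambda s})\,\nu(ds),\qquad \nu(0,\infty)=\infty,
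\]
and $\sigma(r)$ has a density for each $r>0$.
\end{itemize}
The initial datum is a function $u:S\to\B$ with $M:=\sup_v\|u(v)\|<\infty$. So that expectations are defined, it is understood that the vectors
\begin{align}\label{words}
x=T_{z_1}(t_1)\cdots T_{z_n}(t_n)\,u(z_n),\qquad n\ge1,\ z_i\in S,\ t_i\ge0,
\end{align}
are strongly measurable functions of $(z_i,t_i)_{i\le n}$. A third condition is imposed only where we say so.
\begin{itemize}
\item[A3)] There is $C<\infty$ such that $x\in\Dom(G_v)$ and $\|G_vx\|\le C$ for all $v\in S$ and all $x$ as in \eqref{words}.
\end{itemize}

\subsection{Semi-Markov random evolutions}
We write $P^\pi,\E^\pi$ when $v_1$ has law $\pi$, and $P^v,\E^v$ when $v_1=v$. Let $\bar\tau_n$ be the jump epochs of $W$, and put $\tau_0=0$, $\tau_n=\sigma(\bar\tau_n)$ and $J_n=\tau_n-\tau_{n-1}$. Almost surely, $V=v_n$ on $[\tau_{n-1},\tau_n)$. The increments of $\sigma$ are stationary and independent. Hence, given the embedded chain, the waiting times $J_n$ are independent with laws $\rho_{v_n}$, where
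\begin{align}\label{rho}
\rho_v(ds)=\int_0^\infty\theta_ve^{-\theta_vr}\,P(\sigma(r)\in ds)\,dr.
\end{align}
In particular each $\tau_n$, $n\ge1$, has a density. Moreover
\[
\int_0^\infty e^{-s}\rho_v(ds)=\frac{\theta_v}{\theta_v+f(1)}\le\kappa:=\frac{\theta^*}{\theta^*+f(1)}<1,
\]
so Markov's inequality gives, for every $T>0$,
\begin{align}\label{finite}
\sum_{n\ge1}P^\pi(\tau_n\le T)\le e^T\sum_{n\ge1}\kappa^n<\infty.
\end{align}
Thus $\tau_n\to\infty$ almost surely. The random evolution is
\begin{align}\label{evol}
\mathcal T(t)=T_{v_1}(J_1)\cdots T_{v_{n-1}}(J_{n-1})\,T_{v_n}(t-\tau_{n-1}),\qquad \tau_{n-1}\le t<\tau_n,
\end{align}
and we set
\[
Y(t)=\mathcal T(t)u(V(t)),\qquad q_\pi(t)=\E^\pi Y(t),\qquad w_v(t)=T_v(t)u(v).
\]
The choices $\pi=\delta_v$ and $\pi=h_v$ give $q_v$ and $\bar q_v=\int_Sq_{v'}\,h_v(dv')$. All $\B$-valued functions of time are extended by zero to $t<0$.

\subsection{Discussion}
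The hypotheses of \cite[Theorem 3.10]{RT} include A1), A2) and the boundedness of $u$. They also include a uniform bound on $\|G_{z_1}T_{z_n}(t_n)\cdots T_{z_1}(t_1)u(z_n)\|$, which gives A3) on taking $t_1=t_n=0$. In addition, the $T_v$ are there required to be groups, and a condition is placed on the renewal density. We need neither.

The order of the factors in \eqref{evol} is that of \cite{GH}, and it is the order used in the renewal equation from which the proof in \cite{RT} starts. The definition displayed in \cite[Section 2.1]{RT} lists the factors in reverse. This makes no difference when the $T_v$ commute, as they do in all the applications given there. In general \eqref{main} requires the order \eqref{evol}; see Example \ref{order}.

\section{The Boltzmann-type equation}\label{sec:main}

Fix $v\in S$ and $T>0$, and let $\X=L^1([0,T];\B)$. We prove the second identity of \eqref{two} in Section \ref{sec:op} and the first in Section \ref{sec:mean}, and we combine them in Section \ref{sec:eq}.

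\subsection{The operator $f(\partial_t-G_v)$ and its resolvent}\label{sec:op}
We recall the construction of the operator from \cite[Section 3.1]{RT}. The shifts $\Gamma_s\phi(t)=\phi(t-s)$ and the pointwise action of $T_v(s)$ are commuting strongly continuous contraction semigroups on $\X$. Their product
\[
U^v_s\phi(t)=T_v(s)\phi(t-s)
\]
is therefore a strongly continuous contraction semigroup, whose generator we call $A_v$. Bochner subordination \cite[Proposition 13.1]{SSV} yields another one,
\[
\mathfrak U^v_r\phi=\int_0^\infty U^v_s\phi\;P(\sigma(r)\in ds),
\]
whose generator is denoted by $-f(\partial_t-G_v)$. Phillips' theorem \cite[Theorem 13.6]{SSV} says that the domain of this generator contains $\Dom(A_v)$ and that
\begin{align}\label{phillips}
f(\partial_t-G_v)\phi=\int_0^\infty(\phi-U^v_s\phi)\,\nu(ds),\qquad \phi\in\Dom(A_v),
\end{align}
as a Bochner integral in $\X$.

In \cite{RT} the operator is restricted to the space $H^v$ of functions $\phi(t)=\int_0^t\phi'(r)\,dr$ such that $\phi'\in\X$, $\phi(t)\in\Dom(G_v)$ for all $t$, and $G_v\phi\in\X$. For such $\phi$,
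\[
\frac{U^v_s\phi-\phi}{s}=-T_v(s)\,\frac1s\int_0^s\Gamma_r\phi'\,dr+\frac1s\int_0^sT_v(r)G_v\phi\,dr\;\longrightarrow\;-\phi'+G_v\phi
\]
in $\X$ as $s\downarrow0$. So $H^v\subset\Dom(A_v)$, and $-A_v=\partial_t-G_v$ on $H^v$.

\begin{lem}\label{resolvent}
The operator $K_v\phi:=\int_0^\infty U^v_s\phi\,\rho_v(ds)$ maps $\X$ into the domain of $f(\partial_t-G_v)$, and
\[
K_v=\theta_v\big(\theta_v+f(\partial_t-G_v)\big)^{-1}.
\]
\end{lem}

\begin{proof}
By \eqref{rho}, $K_v\phi=\theta_v\int_0^\infty e^{-\theta_vr}\,\mathfrak U^v_r\phi\,dr$. For every strongly continuous contraction semigroup $\mathfrak U_r$ with generator $\mathfrak A$, and every $\theta>0$, one has $\int_0^\infty e^{-\theta r}\mathfrak U_r\phi\,dr=(\theta-\mathfrak A)^{-1}\phi$ \cite[Theorem II.1.10]{EN}.
\end{proof}

\subsection{The mean of the random evolution}\label{sec:mean}

\begin{lem}\label{renewal}
Each $q_\pi$ is bounded and continuous on $[0,\infty)$, and
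\begin{align}\label{ren}
q_v(t)-w_v(t)=\int_0^\infty U^v_s(\bar q_v-w_v)(t)\,\rho_v(ds),\qquad t\ge0.
\end{align}
Hence $q_v-w_v=K_v(\bar q_v-w_v)$ in $\X$.
\end{lem}

\begin{proof}
The path $Y$ is bounded by $M$ and continuous except at $\tau_1,\tau_2,\dots$. A fixed $t$ is almost surely none of these times, so $q_\pi$ is continuous by dominated convergence.

Work under $P^v$, and build $\widetilde Y$ from $(v_{n+1},J_{n+1})_{n\ge1}$ as $Y$ is built from $(v_n,J_n)_{n\ge1}$. For $t<J_1$ we have $Y(t)=w_v(t)$. For $t\ge J_1$ we have $Y(t)=T_v(J_1)\widetilde Y(t-J_1)$ and $w_v(t)=T_v(J_1)w_v(t-J_1)$. In both cases
\[
Y(t)-w_v(t)=U^v_{J_1}(\widetilde Y-w_v)(t).
\]
The process $\widetilde Y$ is independent of $J_1$ and has mean $\bar q_v$, so taking expectations gives \eqref{ren}. By Fubini's theorem, the right side of \eqref{ren} represents the $\X$-valued integral $K_v(\bar q_v-w_v)$.
\end{proof}

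The next lemma is not needed to derive the equation. It serves to place the solution in the smaller space $H^v$. Its first assertion is argued as in \cite[Lemma 3.5]{RT}.

\begin{lem}\label{regular}
Assume A3). Then $q_\pi(t)\in\Dom(G_v)$ for all $t$, and $G_vq_\pi\in\X$. Moreover $q_\pi(t)=q_\pi(0)+\int_0^tq_\pi'(s)\,ds$ on $[0,T]$ for some $q'_\pi\in\X$.
\end{lem}

\begin{proof}
The vector $G_vY(t)$ is bounded by $C$, and is strongly measurable as a limit of difference quotients. Closed operators commute with Bochner integrals \cite[Theorem II.2.6]{DU}, so $q_\pi(t)\in\Dom(G_v)$ and $G_vq_\pi(t)=\E^\pi G_vY(t)$. This proves the first assertion.

Between the epochs, $Y$ has the continuous derivative $Y'(s)=\mathcal T(s)G_{V(s)}u(V(s))$, of norm at most $C$. At $\tau_n$ it has a jump $\Delta_n$ of norm at most $2M$. Thus
\[
Y(t)=Y(0)+\int_0^tY'(s)\,ds+\sum_{n\ge1}\Delta_n\one_{\{\tau_n\le t\}}.
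\]
Let $p_n$ be the density of $\tau_n$. Conditional expectations of Bochner integrable variables exist in every Banach space \cite[Theorem V.1.4]{DU}. Taking expectations therefore gives the second assertion with
\[
q'_\pi(s)=\E^\pi Y'(s)+\sum_{n\ge1}p_n(s)\,\E^\pi[\Delta_n\mid\tau_n=s].
\]
Indeed, the $n$-th term has norm at most $2MP^\pi(\tau_n\le T)$ in $\X$, and these bounds are summable by \eqref{finite}.
\end{proof}

\subsection{The governing equation}\label{sec:eq}
An element of $\X$ that has a continuous version is identified with that version.

\begin{te}\label{thm}
Assume A1) and A2), and let $u$ be bounded. For all $v\in S$ and $T>0$, the function $q_v-w_v$ belongs to the domain of $f(\partial_t-G_v)$, its image is continuous, and
\[
f(\partial_t-G_v)\big(q_v(t)-T_v(t)q_v(0)\big)=\theta_v\int_S\big(q_{v'}(t)-q_v(t)\big)\,h_v(dv'),\qquad q_v(0)=u(v),
\]
for every $t\in[0,T]$. If A3) holds too, then $q_v-w_v\in H^v$, so that the left side is given by the integral \eqref{phillips}.
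\end{te}

\begin{proof}
The initial condition holds because $Y(0)=u(v_1)$. By Lemmas \ref{resolvent} and \ref{renewal}, $q_v-w_v=K_v(\bar q_v-w_v)$ belongs to the domain, and
\[
\big(\theta_v+f(\partial_t-G_v)\big)(q_v-w_v)=\theta_v(\bar q_v-w_v).
\]
Subtracting $\theta_v(q_v-w_v)$ leaves
\[
f(\partial_t-G_v)(q_v-w_v)=\theta_v(\bar q_v-q_v).
\]
This is the equation, and its right side is continuous by Lemma \ref{renewal}.

Under A3), $w_v$ is continuously differentiable with $w_v'=G_vw_v$, and $w_v(0)=q_v(0)$. Lemma \ref{regular} then gives $q_v-w_v\in H^v$.
\end{proof}

\begin{os}
Since $T$ is arbitrary, Theorem \ref{thm} contains \cite[Theorem 3.10]{RT}. The equation holds at every $t\ge0$ in the same sense as there. In \cite{RT} the operator also takes values in $\X$, and the value at a given time is obtained by differentiating a primitive, which selects the continuous version.
\end{os}

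\begin{os}\label{unique}
The computation is reversible: by Lemma \ref{resolvent}, every family $p_v(t)$ that is bounded, strongly measurable in $(v,t)$, continuous in $t$, and solves the problem also satisfies \eqref{ren}. Subtracting the two renewal equations, we see that $D=\sup_{v,t}e^{-t}\|p_v(t)-q_v(t)\|$ satisfies $D\le\kappa D$. So $q_v$ is the only solution in this class.
\end{os}

\section{Pointwise form and order of the factors}\label{sec:compl}

\subsection{The integral at a fixed time}
One can ask for more than Theorem \ref{thm}, namely that the integral \eqref{phillips} may be computed in $\B$ at each fixed time. At $t=0$ its integrand vanishes, whereas $\bar q_v(0)-q_v(0)$ need not. At all other times the answer is positive. For this refinement we use Kesten's theorem that a driftless subordinator satisfies $P(\sigma(L(t))>t)=1$ for every $t>0$ (\cite{kesten}; see \cite[Theorem III.4]{B}).

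\begin{prop}
Assume A3) and let $\phi=q_v-w_v$. For every $t>0$,
\[
\int_0^\infty\big(\phi(t)-T_v(s)\phi(t-s)\big)\,\nu(ds)=\theta_v\big(\bar q_v(t)-q_v(t)\big),
\]
and the integral converges absolutely in $\B$.
\end{prop}

\begin{proof}
Let $F(y)=P^v(J_1\le y)$ for $y\in\mathbb R$. For $y>0$, formula \eqref{rho}, the compensation formula for the jumps of $\sigma$, and Kesten's theorem give
\begin{align}\label{scalar}
\int_0^\infty\big(F(y)-F(y-s)\big)\,\nu(ds)
&=\theta_v\,\E\sum_{r>0}e^{-\theta_vr}\one_{\{\sigma(r-)\le y<\sigma(r)\}}\notag\\
&=\theta_v\,\E e^{-\theta_vL(y)}=\theta_v\big(1-F(y)\big).
\end{align}

Take $T>t$, and put $b=\bar q_v-w_v$ and $k=b'-G_vb$. By Lemma \ref{regular}, $\psi=b-T_v(\cdot)b(0)$ lies in $H^v$, and $A_v\psi=-k$. Since $U^v_T=0$ on $\X$, we have $\psi=\int_0^TU^v_sk\,ds$. By continuity this means that
\[
b(y)=T_v(y)b(0)+\int_0^yT_v(y-r)k(r)\,dr,\qquad 0\le y\le T.
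\]
Consider on $[0,t]$ the $\B$-valued measure $m(dr)=T_v(t)b(0)\,\delta_0(dr)+T_v(t-r)k(r)\,dr$. It has finite variation and no atom at $t$. The last display gives $U^v_sb(t)=\int\one_{\{s\le t-r\}}\,m(dr)$, and then \eqref{ren} gives
\[
U^v_s\phi(t)=\E^v\,U^v_{s+J_1}b(t)=\int F(t-r-s)\,m(dr),\qquad s\ge0.
\]
Integrate \eqref{scalar}, with $y=t-r$, against $m(dr)$. The integrand of \eqref{scalar} is non-negative and has integral at most $\theta_v$. Fubini's theorem therefore yields both the absolute convergence and the value $\theta_v(b(t)-\phi(t))=\theta_v(\bar q_v(t)-q_v(t))$.
\end{proof}

\subsection{Non-commuting evolutions}
The equation can fail if the factors in \eqref{evol} are reversed.

\begin{ex}[Rotations]\label{order}
Let $S=\{1,2\}$, $h_1=h_2=\delta_2$, $\theta_1=\theta_2$ and $\B=\mathbb R^3$. Take skew-symmetric matrices $G_1,G_2$ and $u\equiv x$, with $c:=(G_1G_2-G_2G_1)x\ne0$. Both orders give $\bar q_1(t)=q_2(t)=T_2(t)x$. If both satisfied \eqref{main}, then by Remark \ref{unique} they would give the same $q_1$. But the two values of $q_1(t)$ differ by
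\[
\int_0^t\big(T_1(s)T_2(t-s)-T_2(t-s)T_1(s)\big)x\,\rho_1(ds)=\big(c+O(t)\big)\int_0^ts(t-s)\,\rho_1(ds).
\]
This is non-zero for small $t>0$, because $\rho_1((0,t))>0$ by \eqref{rho} and $\sigma(0+)=0$.
\end{ex}

\end{document}
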